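\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\X{\mathbf{X}}
\def\W{\mathbf{W}}
\def\N{\mathcal{N}}
\def\tr{\operatorname{tr}}
\def\Cov{\operatorname{Cov}}
\def\diag{\operatorname{diag}}

\begin{document}

\title{\bf Limits of Equation-by-equation Inference in High-dimensional Sparse Vector Autoregression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Confidence intervals for the transition matrix of a high-dimensional vector autoregression (VAR) are usually computed one equation at a time, by a method designed for independent data. The theory for this practice assumes that the precision matrix of the series is sparse, although independent data need no such condition. We show that the condition cannot be removed by any estimator that uses only the sample second moments of one equation. This class contains the de-biased Lasso and post-double-selection. Let $n$ be the sample size, and let $s\le\sqrt n$ and $q$ be the row sparsities of the transition and precision matrices. In stable Gaussian VAR models, the minimax error of such estimators is $n^{-1/2}+\min\{q/n,(s/n)^{2/3}\}$, up to logarithmic factors. When $q$ is unrestricted, root-$n$ inference therefore breaks down at $s\approx n^{1/4}$ instead of $s\approx\sqrt n$. The cause is a feedback bias that these moments cannot distinguish from sparse confounding. The de-biased Lasso attains the rate if its nodewise penalty is enlarged. With the customary penalty, its coverage can tend to zero even when $s=2$. Splitting the sample according to time restores root-$n$ inference for $s$ nearly as large as $\sqrt n$.
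\end{abstract}

\noindent{\it Keywords:} De-biased Lasso, Feedback bias, Granger causality, High-dimensional time series, Minimax lower bound

\section{Introduction}

A vector autoregression (VAR) describes how each of $p$ time series depends on the past of all of them (Sims, 1980). A zero in the transition matrix means that one series does not Granger-cause another (Granger, 1969). When $p$ exceeds the sample size $n$ and each row has at most $s$ non-zero entries, the Lasso estimates the rows at the rate known for independent data (Basu and Michailidis, 2015). It is natural to hope that confidence intervals carry over in the same way.

For independent data, intervals are obtained from the de-biased Lasso (Zhang and Zhang, 2014; van de Geer et al., 2014; Javanmard and Montanari, 2014) or from post-double-selection (Belloni et al., 2014). With a well-conditioned Gaussian design, the condition $s\log p=o(\sqrt n)$ suffices for intervals of length $n^{-1/2}$, whatever the precision matrix of the regressors (Javanmard and Montanari, 2014). This condition is essentially necessary (Cai and Guo, 2017).

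Zhu and Liu (2020) applied the de-biased Lasso and two bootstraps to each equation of a VAR. Their theory needs a second condition, $q\log p=o(\sqrt n)$, where $q$ is the row sparsity of the precision matrix. Exact or weak versions of this condition also appear in Zheng and Raskutti (2019), Hecq et al.\ (2023) and Adamek et al.\ (2023). It is a substantial restriction, because a sparse VAR need not have a sparse precision matrix. Krampe et al.\ (2021) avoided it by fitting the whole system and restricting the innovation covariance. Deshpande et al.\ (2023) proposed online de-biasing under an $\ell_1$ bound on the precision matrix, and showed numerically that ordinary de-biasing can be biased. For least squares with $K$ autocorrelated regressors, Mikusheva and S{\o}lvsten (2025) proved that feedback from the outcome to later regressors causes a bias of order $K/n$, related to that of Nickell (1981). They corrected it using leads of the regressors.

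These results concern particular estimators. They leave open whether the second condition reflects a weakness of the proofs, a weakness of the estimators, or a real cost of treating one equation as an ordinary regression. In this article, we show that the cost is real, and we determine it up to logarithmic factors. We obtain three results.

First, we prove a lower bound for every estimator that depends on the data through the Gram matrix of one equation. Its error is at least $\min\{q/n,(s/n)^{2/3}\}$, up to a logarithmic factor. Root-$n$ inference by such an estimator is impossible as soon as $s/n^{1/4}\to\infty$ and $q/\sqrt n\to\infty$. The bound is information-theoretic, and it already holds for weakly dependent, well-conditioned Gaussian systems. This is our main result.

Second, we show that the bound is attained. When $q$ is unrestricted, the de-biased Lasso attains it with a nodewise penalty much larger than the customary one. The larger penalty is necessary: if the penalty is at least of the customary size but is $o(n^{-1/4})$, coverage can tend to zero in a VAR with $s=2$.

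Third, we show that the obstacle lies in the Gram matrix and not in the model. Running the nodewise Lasso on interleaved subsamples gives root-$n$ intervals for $s$ nearly as large as $\sqrt n$ and for all $q$. For independent Gaussian observations the Gram matrix is sufficient, so sample splitting cannot help. In a VAR it improves the rate by a power of $n$.

\textbf{Notation}. We write $\|b\|_0$ for the number of non-zero entries of a vector, and $\|b\|_r$ for its $\ell_r$ norm. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms, and $O(x)$ denotes a matrix of operator norm at most $Cx$. The $j$th coordinate vector is $\iota_j$. The $j$th column of $\X$ is $X_j$, the other columns form $\X_{-j}$, and the rows in a set $I$ form $\X_I$. Total variation distance and Kullback--Leibler divergence are denoted by TV and KL. The positive constants $c$ and $C$ depend only on the constant $M$ below and may change from line to line.

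Section 2 describes the model and the procedures, Section 3 states the results, and Section 4 concludes. All proofs are in the supplementary material that follows the references.

\section{Methods}

We observe $\mathbf y_0,\dots,\mathbf y_n$ from the stationary $p$-dimensional model
\[
\mathbf y_t=A\mathbf y_{t-1}+\mathbf e_t,\qquad \mathbf e_t\overset{\rm i.i.d.}{\sim}\N(0,\Sigma_{\mathbf e}).
\]
Let $a_i=(a_{i1},\dots,a_{ip})^\T$ be the $i$th row of $A$, and let $\Sigma=\Cov(\mathbf y_t)$. The $i$th equation is
\[
Y_i=\X a_i+\varepsilon_i,
\]
where $\X=(\mathbf y_0,\dots,\mathbf y_{n-1})^\T$, $Y_i=(y_{i1},\dots,y_{in})^\T$ and $\varepsilon_i=(e_{i1},\dots,e_{in})^\T$. The target is $a_{ij}$ for a given pair $i\ne j$.

Let $\mathcal P(s,q)$ be the set of models in which each row of $A$ has at most $s$ non-zero entries, each row of $\Sigma^{-1}$ has at most $q$ non-zero off-diagonal entries, and
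\begin{equation}\label{class}
\sum_{k\ge0}\|A^k\|\le M,\qquad M^{-1}I\preceq\Sigma_{\mathbf e}\preceq MI .
\end{equation}
Taking $q=p$ leaves the precision matrix unrestricted.

\subsection{Single-equation procedures}

The Gram matrix of equation $i$ is $G_i=(\X,Y_i)^\T(\X,Y_i)$. We call an estimator or test \emph{single-equation} if it is a possibly randomized function of $G_i$. It may depend on $n,p,s,q$ and $M$, and its computing time is unrestricted.

The class contains the Lasso, ridge regression, the de-biased estimators for independent data cited above, post-double-selection, and every Bayes procedure based on the Gaussian regression likelihood of equation $i$. Their penalties may be deterministic, or chosen by an information criterion or by the scaled Lasso.

\subsection{De-biased Lasso and its interleaved version}

Let $\hat a_i^{\rm Lasso}$ minimize $\|Y_i-\X a\|_2^2/n+2\lambda\|a\|_1$, and put $\hat\sigma_i^2=\|Y_i-\X\hat a_i^{\rm Lasso}\|_2^2/n$. The following algorithm takes an integer $m\ge1$ and a nodewise penalty $\lambda_j$.

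\medskip\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item Divide $\{1,\dots,n\}$ into its $m$ residue classes modulo $m$.
\item For each class $I$, minimize $\|(X_j-\X_{-j}\gamma)_I\|_2^2/|I|+2\lambda_j\|\gamma\|_1$ over $\gamma$. Store the residuals in the entries $I$ of a vector $\hat Z_j\in\mathbb R^n$.
\item Compute
\[
\hat a_{ij}=\hat a_{ij}^{\rm Lasso}+\frac{\hat Z_j^\T(Y_i-\X\hat a_i^{\rm Lasso})}{\hat Z_j^\T X_j},\qquad
s.e._{ij}=\frac{\hat\sigma_i\|\hat Z_j\|_2}{\hat Z_j^\T X_j}.
\]
\item Return $\hat a_{ij}\pm z_{1-\alpha/2}\,s.e._{ij}$, where $z_{1-\alpha/2}$ is the normal quantile.
\end{enumerate}

For $m=1$, $\hat a_{ij}$ is the de-biased Lasso studied by Zhu and Liu (2020), and it is single-equation. For $m>1$ it uses the time order. In both cases the same $\hat Z_j$ serves all $p$ equations. We write $T_{ij}=(\hat a_{ij}-a_{ij})/s.e._{ij}$.

\section{Theoretical results}

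All limits are taken as $n\to\infty$, and $p,s,q$ may depend on $n$.

\begin{assumption}\label{as1}
The constant $M>1$ is fixed, $p\ge n$, $1\le s\le\sqrt n$ and $1\le q\le p$.
\end{assumption}

\subsection{Lower bound for single-equation procedures}

Define
\[
r_n=\min\{q/n,\ (s/n)^{2/3}\}.
\]
Then $\sqrt n\,r_n\to\infty$ if and only if $q/\sqrt n\to\infty$ and $s/n^{1/4}\to\infty$.

\begin{theorem}\label{thm1}
Under Assumption \ref{as1}, suppose that $\sqrt n\,r_n\to\infty$. There are numbers
\[
\delta_n\ge c\,r_n/\log^2(\sqrt n\,r_n)
\]
and two priors on $\mathcal P(s,q)$ with the following properties. Under the first prior $a_{ij}=0$, under the second $a_{ij}=\delta_n$, and the total variation distance between the two marginal laws of $G_i$ tends to zero.
\end{theorem}

Note that $\sqrt n\,\delta_n\to\infty$. The theorem has the following consequences.

\begin{corollary}\label{cor1}
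Under the conditions of Theorem \ref{thm1}:\\
(a) A single-equation test of $a_{ij}=0$ with level $\alpha$ over $\mathcal P(s,q)$ has power at most $\alpha+o(1)$ at some model with $a_{ij}=\delta_n$.\\
(b) Every single-equation estimator $\tilde a$ satisfies
\[
\sup_{\mathcal P(s,q)}P(|\tilde a-a_{ij}|\ge\delta_n/2)\ge1/2-o(1).
\]
(c) Suppose that an interval, computed from all the data, contains a single-equation estimator and has coverage at least $1-\alpha$ over $\mathcal P(s,q)$. Under some model, its length is at least $\delta_n/2$ with probability at least $1/2-\alpha-o(1)$.
\end{corollary}

By (c), robust standard errors or bootstrap critical values cannot restore the root-$n$ rate to an interval built around a single-equation estimator.

The exponent $2/3$ arises as follows. Suppose that $K$ autocorrelated control series each load on series $j$ with a coefficient of order $K^{-1/2}$. Partialling them out produces a feedback bias of order $K/n$. The bias is proportional to the reverse coefficient $a_{ji}$, which belongs to another equation. Within $G_i$, feedback shows up as a correlation between the cross-products of the controls with $Y_i$ and their cross-products with $X_j$. Coefficients of order $\sqrt K/n$ on all $K$ controls in equation $i$ produce the same correlation. Such coefficients lie far below the noise level $n^{-1/2}$, and they can be imitated by a vector with about $K^{3/2}/\sqrt n$ non-zero entries. Setting this number equal to $s$ gives $K/n=(s/n)^{2/3}$.

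\subsection{Asymptotic distribution of the de-biased Lasso}

\begin{assumption}\label{as2}
We have $s\log p=o(n)$, $\lambda_j\le1$ and $\lambda=C_1\sqrt{\log p/n}$, where $C_1\ge3$ is a sufficiently large constant depending only on $M$.
\end{assumption}

\begin{theorem}\label{thm2}
Under Assumptions \ref{as1} and \ref{as2}, consider any sequence of models in $\mathcal P(s,q)$. In each of the cases below there are variables $\xi_n\overset d\to\N(0,1)$ such that, with probability tending to one,
\[
|T_{ij}-\xi_n|\le C\sqrt n\,\Delta_n,\qquad s.e._{ij}\le Cn^{-1/2}.
\]
(a) $m=1$, $\lambda_j=\lambda$, $q\log p=o(n)$, and $\Delta_n=(s+q)\log p/n$.\\
(b) $m=1$, $\log p/(n\lambda_j^2)\to0$, and
\[
\Delta_n=\lambda_js\sqrt{\log p/n}+\log p/(n\lambda_j^2).
\]
The choice $\lambda_j=s^{-1/3}(\log p/n)^{1/6}$ gives $\Delta_n=2(s\log p/n)^{2/3}$.\\
(c) $m=\lceil\log^2n\rceil$, $\lambda_j=(\log n)^3\sqrt{\log p/n}$, and $\Delta_n=s(\log p)(\log n)^3/n$.
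\end{theorem}

Part (a) is essentially the result of Zhu and Liu (2020), and is included for comparison. Parts (b) and (c) do not restrict $q$. If $\sqrt n\Delta_n\to0$, Algorithm 1 has asymptotic coverage $1-\alpha$ uniformly over $\mathcal P(s,q)$. Otherwise, widening the interval by $C\Delta_n$ guarantees at least that coverage.

Suppose that $p$ is at most polynomial in $n$. Theorem \ref{thm1}, parts (a) and (b), and the usual parametric lower bound $n^{-1/2}$ show that the minimax error of single-equation estimators is
\[
n^{-1/2}+\min\{q/n,\ (s/n)^{2/3}\},
\]
up to logarithmic factors. The same holds for the length of confidence intervals. By part (c), the unrestricted minimax error is $n^{-1/2}$, up to logarithmic factors, throughout this range. At $q=p$ and $s=\sqrt n$, the two rates are $n^{-1/3}$ and $n^{-1/2}$.

\begin{remark}
In part (b), the choice $\lambda_j=n^{-1/4}\log p$ does not require knowledge of $s$. It gives valid intervals whenever $s(\log p)^{3/2}=o(n^{1/4})$.
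\end{remark}

The last result shows that the customary penalty fails even at bounded sparsity.

\begin{theorem}\label{thm3}
Under Assumptions \ref{as1} and \ref{as2} with $s=2$, let $m=1$ and $3\sqrt{\log p/n}\le\lambda_j=o(n^{-1/4})$. There is a sequence of models in $\mathcal P(2,p)$ with $a_{ij}=0$ along which $T_{ij}\to-\infty$ in probability.
\end{theorem}

Along this sequence, the interval has coverage tending to zero, and the Granger causality test rejects a true null hypothesis with probability tending to one. The same holds for any critical values that are bounded in probability. In the example, $q/\sqrt n$ can diverge arbitrarily slowly.

\section{Conclusion}

Treating one equation of a sparse VAR as an ordinary regression has a cost that no single-equation estimator avoids. Up to logarithms, root-$n$ inference from the Gram matrix of that equation needs either $q\lesssim\sqrt n$ or $s\lesssim n^{1/4}$. The precision matrix condition of Zhu and Liu (2020) is thus necessary over the upper part of their sparsity range. Splitting the sample according to time removes the need for it.

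Several questions remain. Our upper and lower bounds differ by logarithmic factors and cover only $s\le\sqrt n$. The upper bounds assume Gaussian innovations. The lower bound uses a non-sparse innovation covariance, and we do not know the rate when $\Sigma_{\mathbf e}$ is diagonal. Finally, a penalty chosen by cross-validation over folds is not a function of $G_i$, so Theorem \ref{thm1} does not cover it.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Adamek, R., Smeekes, S. and Wilms, I. (2023). Lasso inference for high-dimensional time series. \emph{J. Econometrics} 235, 1114--1143.

Basu, S. and Michailidis, G. (2015). Regularized estimation in sparse high-dimensional time series models. \emph{Ann. Statist.} 43, 1535--1567.

Belloni, A., Chernozhukov, V. and Hansen, C. (2014). Inference on treatment effects after selection among high-dimensional controls. \emph{Rev. Econ. Stud.} 81, 608--650.

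Bickel, P. J., Ritov, Y. and Tsybakov, A. B. (2009). Simultaneous analysis of Lasso and Dantzig selector. \emph{Ann. Statist.} 37, 1705--1732.

Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. \emph{Ann. Statist.} 45, 615--646.

Cai, T. T. and Jin, J. (2010). Optimal rates of convergence for estimating the null density and proportion of nonnull effects in large-scale multiple testing. \emph{Ann. Statist.} 38, 100--145.

Deshpande, Y., Javanmard, A. and Mehrabi, M. (2023). Online debiasing for adaptively collected high-dimensional data with applications to time series analysis. \emph{J. Amer. Statist. Assoc.} 118, 1126--1139.

Granger, C. W. J. (1969). Investigating causal relations by econometric models and cross-spectral methods. \emph{Econometrica} 37, 424--438.

Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

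Hecq, A., Margaritella, L. and Smeekes, S. (2023). Granger causality testing in high-dimensional VARs: a post-double-selection procedure. \emph{J. Financial Econometrics} 21, 915--958.

Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. \emph{J. Mach. Learn. Res.} 15, 2869--2909.

Kotekal, S. and Gao, C. (2024). Optimal estimation of the null distribution in large-scale inference. arXiv:2401.06350.

Krampe, J., Kreiss, J.-P. and Paparoditis, E. (2021). Bootstrap based inference for sparse high-dimensional time series models. \emph{Bernoulli} 27, 1441--1466.

Mikusheva, A. and S{\o}lvsten, M. (2025). Linear regression with weak exogeneity. arXiv:2308.08958.

Nickell, S. (1981). Biases in dynamic models with fixed effects. \emph{Econometrica} 49, 1417--1426.

Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.} 18, no.\ 82.

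Sims, C. A. (1980). Macroeconomics and reality. \emph{Econometrica} 48, 1--48.

van de Geer, S. (2019). On the asymptotic variance of the debiased Lasso. \emph{Electron. J. Stat.} 13, 2970--3008.

van de Geer, S., B\"uhlmann, P., Ritov, Y. and Dezeure, R. (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. \emph{Ann. Statist.} 42, 1166--1202.

Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.} 22, 94--116.

Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Stat. Soc. B} 76, 217--242.

Zheng, L. and Raskutti, G. (2019). Testing for high-dimensional network parameters in auto-regressive models. \emph{Electron. J. Stat.} 13, 4977--5043.

Zhu, K. and Liu, H. (2020). Confidence intervals for parameters in high-dimensional sparse vector autoregression. arXiv:2009.09462.
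\par}

\appendix
\begin{center}{\large\bf Supplementary Material}\end{center}

\section{Proofs of the theoretical results}

We use the Hanson--Wright inequality (Rudelson and Vershynin, 2013). For a standard Gaussian vector $\xi$ and a matrix $H$,
\begin{equation}\label{HW}
P(|\xi^\T H\xi-\tr H|>x)\le2\exp\big[-c\min\{x^2/\|H\|_F^2,\ x/\|H\|\}\big].
\end{equation}
After relabelling, we take $(i,j)=(1,2)$.

\subsection{Proofs of the results in Section 3.1}

The first lemma shows that a small shift of a Gaussian location mixture can be imitated without moving its atom at zero. The phenomenon is known from empirical null estimation (Cai and Jin, 2010; Kotekal and Gao, 2024). We need one base measure that works for a range of shifts.

\begin{lemma}\label{shift}
Let $J\ge1$ be an integer, let $\bar x>0$, and suppose that $\bar b=12\bar x\sqrt J(1+\log J)\le1/2$. There are probability measures $\nu_x$, $|x|\le\bar x$, on $[-\sqrt J,\sqrt J]$, each with mass at least $1-\bar b$ at zero, such that
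\[
{\rm KL}\big(\nu_x*\N(0,1),\ \nu_0*\N(x,1)\big)\le4x^2e^{-2J}.
\]
\end{lemma}

\begin{proof}
Put $d=1/(3\sqrt J)$, so that $\bar x\le d/8$. Take the nodes $z_0=-x$ and $z_l=ld$ for $0<|l|\le J$. Let $c_l$ be the Lagrange weights for interpolation at zero. They sum to one, and
\[
c_0=\prod_{l=1}^J\Big(1-\frac{x^2}{l^2d^2}\Big)^{-1}\ge1,\qquad
|c_l|=\frac{|x|}{|ld+x|}\,\frac{(J!)^2}{(J-l)!\,(J+l)!}\le b_l:=\frac{2\bar x}{|l|d}\quad(l\ne0).
\]
Since $\sum_{l\ne0}b_l\le\bar b$, the number $b_0=1-\sum_{l\ne0}b_l$ is at least $1-\bar b$. With $[z]$ denoting the point mass at $z$, define
\[
\nu_0=b_0[0]+\sum_{l\ne0}b_l[z_l],\qquad
\nu'=b_0c_0[-x]+\sum_{l\ne0}(b_l+b_0c_l)[z_l].
\]
Both are probability measures, and they coincide when $x=0$. Let $\nu_x$ be the translate of $\nu'$ by $x$. It has the stated support and has mass at least $b_0$ at zero.

Let $\varphi$ be the standard normal density. The map $f(z)=\varphi(\cdot-z)$ is entire with values in $L^2(1/\varphi)$, and $\|f(z)\|=e^{|z|^2/2}$. With $\omega(z)=\prod_l(z-z_l)$, Hermite's interpolation formula gives
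\[
f(0)-\sum_lc_lf(z_l)=\frac1{2\pi\mathrm i}\oint_{|z|=\sqrt J}\frac{\omega(0)}{\omega(z)}\,\frac{f(z)}z\,dz .
\]
On this circle,
\[
\Big|\frac{\omega(0)}{\omega(z)}\Big|\le2|x|\prod_{l=1}^J\frac{l^2d^2}{J-l^2d^2}\le2|x|\,8^{-J}.
\]
The interpolation error therefore has norm at most $2|x|8^{-J}e^{J/2}\le2|x|e^{-J}$. The densities of $\nu'*\N(0,1)$ and $\nu_0*\N(0,1)$ differ by $b_0$ times this error, and the second density is at least $b_0\varphi$. Their $\chi^2$ divergence is thus at most $4x^2e^{-2J}$. This bounds KL, which is invariant under translation by $x$.
\end{proof}

The second lemma is a local limit theorem for quadratic forms, jointly with many linear forms.

\begin{lemma}\label{llt}
Let $\xi$ be a standard Gaussian vector, and let $Q$ have the coordinates $Q_r=\xi^\T H_r\xi+b_r^\T\xi$, $r=1,\dots,5$. Suppose that the $H_r$ are symmetric, $\|H_r\|\le C$, $\|b_r\|_2=o(\sqrt n)$, and $2\tr(H_rH_{r'})/n\to V_{rr'}$ with $V$ positive definite. Let $L$ be an affine function of $\xi$ of dimension $o(n)$. Then the law of $(L,(Q-EQ)/\sqrt n)$ is within $o(1)$, in total variation, of the product of the law of $L$ and $\N(0,V)$.
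\end{lemma}

\begin{proof}
First ignore $L$. By Lyapunov's theorem, $(Q-EQ)/\sqrt n$ converges in distribution to $\N(0,V)$. For $t\in\mathbb R^5$, the eigenvalues $\theta_k$ of $\sum_rt_rH_r$ satisfy $|\theta_k|\le C\|t\|_2$ and $\sum_k\theta_k^2\ge cn\|t\|_2^2$. The characteristic function at $t$ has modulus at most
\[
\prod_k(1+4\theta_k^2/n)^{-1/4}\le(1+C\|t\|_2^2/n)^{-cn},
\]
by concavity of the logarithm. The right side decreases in $n$ and is integrable for large $n$. Fourier inversion and dominated convergence show that the densities converge pointwise. Scheff\'e's lemma then gives convergence in total variation.

Now $L$ is a function of $\xi_1=P\xi$, where $P$ is an orthogonal projection of rank $o(n)$. With $\xi_2=\xi-\xi_1$,
\[
Q_r=\xi_2^\T H_r\xi_2+(2H_r\xi_1+b_r)^\T\xi_2+\{\xi_1^\T H_r\xi_1+b_r^\T\xi_1\}.
\]
The term in braces has variance $o(n)$, and $\|2H_r\xi_1+b_r\|_2=o_p(\sqrt n)$. Also, $(I-P)H_r(I-P)$ differs from $H_r$ by $o(\sqrt n)$ in Frobenius norm. By the first part, the conditional law of $(Q-EQ)/\sqrt n$ given $\xi_1$ converges to $\N(0,V)$ in total variation, in probability. Averaging over $\xi_1$ proves the lemma.
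\end{proof}

\paragraph{A family of VAR models.}
Fix a constant $\rho\in(0,1/10]$ and an integer $K$ with $K\to\infty$ and $K=o(n)$. For $0\le\phi,\tau\le2\rho$, set
\[
\Omega=\begin{pmatrix}1&\tau\\ \tau&1\end{pmatrix},\qquad
B=\rho I-\frac1{1-\tau^2}\begin{pmatrix}\rho\\-\phi\end{pmatrix}\begin{pmatrix}1&-\tau\end{pmatrix}.
\]
Let $(u_t,v_t)$ be the stationary bivariate Gaussian VAR with transition matrix $B$ and innovation covariance $\Omega-B\Omega B^\T$. Its covariance matrix is $\Omega$. Independently, let $\mathbf w_t\in\mathbb R^K$ consist of independent Gaussian AR(1) series with coefficient $\rho$ and variance one. For $\beta,\gamma\in\mathbb R^K$, define
\begin{equation}\label{model}
y_{1t}=u_t+(\beta+\tau\gamma)^\T\mathbf w_t,\qquad y_{2t}=v_t+\gamma^\T\mathbf w_t,\qquad (y_{3t},\dots,y_{K+2,t})^\T=\mathbf w_t .
\end{equation}
The other $p-K-2$ series are independent standard Gaussian white noise.

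This process is a VAR(1). Since $(1,-\tau)$ annihilates $(\tau,1)^\T$, the vector $\gamma$ cancels from its transition matrix. On the first $K+2$ coordinates,
\[
A=\begin{pmatrix}B&(1-\tau^2)^{-1}(\rho,-\phi)^\T\beta^\T\\0&\rho I\end{pmatrix},
\qquad a_{12}=\frac{\rho\tau}{1-\tau^2},\qquad a_{21}=\frac{\phi}{1-\tau^2},
\]
and $A$ vanishes elsewhere. Each row of $A$ has at most $\|\beta\|_0+2$ non-zero entries. Each row of $\Sigma^{-1}$ has at most $K+1$ non-zero off-diagonal entries. If $\|\beta\|_2,\|\gamma\|_2\le2\rho$, then $\|A\|$ and $\|\Sigma_{\mathbf e}-I\|$ are bounded by an absolute constant times $\rho$. We fix $\rho$, depending only on $M$, so small that \eqref{class} then holds and $\|B\|\le1/2$.

The lag-$h$ autocovariance of $(u_t,v_t)$ is $B^h\Omega$. Direct multiplication gives $B(\tau,1)^\T=\rho(\tau,1)^\T$ and $(B\Omega)_{11}=0$. Hence, for $h\ge0$,
\begin{equation}\label{exact}
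Eu_t^2=1,\qquad Eu_{t+1}u_t=0,\qquad Ev_{t+h}v_t=\rho^h,\qquad Eu_{t+h}v_t=\tau\rho^h .
\end{equation}
Let $B_0$ be the value of $B$ at $\tau=0$. For $h\ge1$, the rows of $B_0^h$ are $(0,0)$ and $(\phi\rho^{h-1},\rho^h)$. Moreover, $\sum_{h\ge0}\|B^h\Omega-B_0^h\|\le C\tau$.

From now on, $u,v,y_1,y_2\in\mathbb R^{n+1}$ and $\W\in\mathbb R^{(n+1)\times K}$ denote the paths over $t=0,\dots,n$. The preceding facts show that
\begin{equation}\label{cov}
\mathcal C:=\Cov\begin{pmatrix}u\\v\end{pmatrix}=\begin{pmatrix}I+E_1&\phi F^\T+E_2^\T\\ \phi F+E_2&R\end{pmatrix},\qquad \|E_1\|+\|E_2\|\le C\tau,
\end{equation}
where $R_{tt'}=\rho^{|t-t'|}$ and $F_{tt'}=\rho^{t-t'-1}1\{t>t'\}$.

Let the $n\times(n+1)$ matrices $D_0$ and $D_1$ select the first and the last $n$ time points. Put $\W_0=D_0\W$, and let $\Pi$ be the projection onto the orthogonal complement of its columns. For $h=0,1$, define
\[
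S=\W_0^\T\W_0/n,\qquad S_h=\W_0^\T D_0FD_h^\T\W_0/n,\qquad \chi=\rho/(1-\rho^2),\qquad\eta=\sqrt{K/n}.
\]
The columns of $\W$ are independent $\N(0,R)$ vectors. For a deterministic $H$ with $\|H\|\le C$, inequality \eqref{HW} and a net of the unit sphere of $\mathbb R^K$ give $\W^\T H\W/n=\{\tr(HR)/n\}I+O(\eta)$ with probability tending to one. Note that $\sum_{k\ge1}\rho^{k-1}\rho^{k+h}=\rho^h\chi$. The following event $\mathcal E$ therefore has probability tending to one:
\begin{equation}\label{event}
\begin{gathered}
\|\W\|^2\le2n,\qquad \|\mathbf w_0\|_2^2+\|\mathbf w_{n-1}\|_2^2\le3K,\qquad S=I+O(\eta),\qquad S_h=\rho^h\chi I+O(\eta),\\
\W^\T D_h^\T\W_0/n=\rho^hI+O(\eta),\qquad \W_0^\T D_0D_1^\T\W_0/n=\rho I+O(\eta).
\end{gathered}
\end{equation}
On $\mathcal E$, the trace that governs the feedback bias is
\begin{equation}\label{trace}
\tr\{(I-\Pi)D_0FD_h^\T\}=\tr(S^{-1}S_h)=\rho^h\chi K+O(K\eta).
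\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Put $K=\lfloor nr_n\rfloor-1$. Then
\begin{equation}\label{K}
K/\sqrt n\to\infty,\qquad K+1\le q,\qquad K^{3/2}/\sqrt n\le s\le\sqrt n .
\end{equation}
The proof has five steps. Step 1 defines the priors, and Step 2 replaces the second prior by a dense one. Step 3 reduces the Gram matrix to linear and quadratic statistics, which are compared in Steps 4 and 5.

\medskip\textit{Step} 1. Set
\[
J=\lceil\log(K/\sqrt n)\rceil,\qquad \phi=J^{-2},\qquad \tau=\phi\chi K/n,\qquad\kappa=\tau/\rho^2,\qquad\sigma=1/(2\sqrt n).
\]
Thus $\phi\to0$, and $\delta_n:=\rho\tau/(1-\tau^2)$ satisfies the stated lower bound. Draw $\gamma=\rho g/\sqrt K$ with $g\sim\N(0,I_K)$. Write
\[
x_k=-(\kappa+\tau)\gamma_k/\sigma=-c_ng_k,\qquad\text{where } 0<c_n\le C\phi\eta .
\]
Apply Lemma \ref{shift} with $\bar x=3c_n\sqrt J$. Here $\bar b\le C\eta(1+\log J)/J$, so $\bar b\to0$, and $K\bar b=o(s)$ by \eqref{K}. For $|x|>\bar x$, put $\nu_x=\nu_0$. Let $\beta^0$ be independent of $\gamma$, with $\beta^0_k/\sigma$ independent draws from $\nu_0$. We consider three priors on the models \eqref{model}.
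\begin{itemize}
\item Under $\mu_0$, the parameters $\phi,\tau,\kappa$ are replaced by zero, and $\beta=\beta^0$.
\item Under $\mu_1$, given $\gamma$, the $\beta_k/\sigma$ are independent with laws $\nu_{x_k}$.
\item Under $\mu_1'$, we set $\beta=\beta^0-(\kappa+\tau)\gamma$.
\end{itemize}
We have $a_{12}=0$ under $\mu_0$ and $a_{12}=\delta_n$ under $\mu_1$. Under each of these two priors, Markov's inequality gives $\|\beta\|_0\le s-2$ with probability tending to one. In that case $\|\beta\|_2^2\le sJ/n\to0$. Also, $\|\gamma\|_2\to\rho$ in probability. Both priors therefore give $\mathcal P(s,q)$ probability tending to one, and conditioning on this set changes them by $o(1)$ in total variation. It remains to compare the laws of $G_1$ under $\mu_0$ and $\mu_1$.

\medskip\textit{Step} 2. We show that the whole data set has nearly the same law under $\mu_1$ and $\mu_1'$. Condition on $\gamma$ and on $\W\in\mathcal E$. Given $\beta$, the pair $(y_1,y_2)$ is Gaussian with mean $(\W(\beta+\tau\gamma),\W\gamma)$ and covariance $\mathcal C$. For large $n$,
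\[
\mathcal C\succeq I/2\succeq\sigma^2\diag(\W\W^\T,0).
\]
Hence $(y_1,y_2)$ can be generated from $\beta+\N(0,\sigma^2I_K)$ by an affine map and independent Gaussian noise, neither of which depends on $\beta$.

After division by $\sigma$, this noisy version of $\beta$ has independent coordinates. Their laws are $\nu_{x_k}*\N(0,1)$ under $\mu_1$ and $\nu_0*\N(x_k,1)$ under $\mu_1'$. Lemma \ref{shift} bounds their divergence if $|x_k|\le\bar x$. Otherwise the divergence is at most $x_k^2/2$, by convexity of KL. Averaged over $\gamma$, the total divergence is at most
\[
Kc_n^2\big[4e^{-2J}+Eg_1^21\{|g_1|>3\sqrt J\}\big]\le C\phi^2(K^2/n)e^{-2J}\le C\phi^2 .
\]
By Pinsker's inequality, we may replace $\mu_1$ by $\mu_1'$.

\medskip\textit{Step} 3. The white noise columns of $\X$ are independent $\N(0,I_n)$ vectors. By rotation invariance, the conditional law of $G_1$ given the other series depends only on the Gram matrix of
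\[
(D_0y_1,\ D_0y_2,\ \W_0,\ D_1y_1).
\]
It suffices to compare the laws of this smaller matrix.

The pair $(\W,\beta^0)$ has the same law under $\mu_0$ and $\mu_1'$, and we condition on it. We may assume that $\W\in\mathcal E$ and $\|\beta^0\|_2^2\le sJ/n$. All bounds below are uniform over such pairs. Under both priors the data are now jointly Gaussian, with
\begin{equation}\label{dense}
y_1=u+\W\beta^0-\kappa\W\gamma,\qquad y_2=v+\W\gamma .
\end{equation}
Define
\[
U=\big(n^{-1/2}D_0^\T\W_0,\ n^{-1/2}D_1^\T\W_0,\ \iota_0,\ \iota_n\big),\qquad L_1=U^\T y_1,\qquad L_2=\frac{\sqrt K}n\W_0^\T D_0y_2,
\]
and
\begin{gather*}
Q_1=\|\Pi D_0y_1\|_2^2,\qquad Q_2=(\Pi D_0y_1)^\T D_1y_1,\qquad Q_3=\|\Pi D_0y_2\|_2^2,\\
Q_{4+h}=(\Pi D_0y_2)^\T D_hy_1\quad(h=0,1).
\end{gather*}
Since $\|D_1y_1\|_2^2=\|D_0y_1\|_2^2-y_{10}^2+y_{1n}^2$, the smaller Gram matrix is a function of $\W$, $L=(L_1,L_2)$ and $Q$.

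\medskip\textit{Step} 4. The Gaussian vector $L$ has the same mean under both priors. Under $\mu_0$, its two blocks are independent, with $\Cov(L_1)=U^\T U$ and $\Cov(L_2)\succeq\rho^2S^2$. By \eqref{event}, the eigenvalues of $U^\T U$ lie in $[1/2,2]$ for large $n$. Thus $\Cov(L)\succeq cI$ under $\mu_0$.

Under $\mu_1'$, equations \eqref{cov} and \eqref{dense} show that $\Cov(y_2)$ is the same as under $\mu_0$, while
\begin{gather*}
\Cov(y_1)=I+E_1+\frac{\kappa^2\rho^2}K\W\W^\T=I+O(\tau),\\
\Cov(y_2,y_1)=\phi F+E_2-\frac{\phi\chi}n\W\W^\T .
\end{gather*}
So $\Cov(L_2)$ is unchanged, and $\Cov(L_1)$ changes by $O(\tau)=O(\phi\eta^2)$. The covariance between $L_2$ and $n^{-1/2}\W_0^\T D_hy_1$ is
\[
\eta\big\{\phi S_h-\phi\chi S\,\W^\T D_h^\T\W_0/n+O(\tau)\big\}=O(\phi\eta^2).
\]
Here the two leading terms both equal $\phi\rho^h\chi I+O(\phi\eta)$ by \eqref{event}, and they cancel. The covariances of $L_2$ with the two endpoints $y_{10},y_{1n}$ are vectors of norm $O(\phi\eta)$.

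The difference between the two covariance matrices of $L$ thus has squared Frobenius norm at most
\[
C\phi^2(K\eta^4+\eta^2)\le C\phi^2,
\]
because $K\eta^4=K^3/n^2\le1$ by \eqref{K}. The formula for the Gaussian KL divergence and Pinsker's inequality show that the two laws of $L$ are within $o(1)$ in total variation.

\medskip\textit{Step} 5. By \eqref{dense}, $\Pi D_0y_1=\Pi D_0u$ and $\Pi D_0y_2=\Pi D_0v$. We first compare the means of $Q$. Recall that $\gamma$ is centred and independent of $(u,v)$.

The mean of $Q_3$ is the same under both priors. For $h=0,1$, the mean of $Q_{1+h}$ changes by $\tr(\Pi D_0E_1D_h^\T)$. By \eqref{exact}, $\tr(D_0E_1D_h^\T)=0$. Since $I-\Pi$ has rank $K$, the change is $O(K\tau)$. The mean of $Q_{4+h}$ is zero under $\mu_0$. Under $\mu_1'$, by \eqref{exact} and \eqref{trace}, it equals
\[
\tr\{\Pi D_0(\phi F+E_2)D_h^\T\}=n\tau\rho^h-\phi\rho^h\chi K+O(\phi K\eta+K\tau).
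\]
The first two terms cancel by the choice of $\tau$. By \eqref{K}, $K\tau\le C\phi K\eta\le C\phi\sqrt n$. Hence the two means of $Q$ differ by $o(\sqrt n)$.

Next we check the conditions of Lemma \ref{llt} under each prior. Write $(u,v)=\mathcal C^{1/2}\xi'$ and take $\xi=(\xi',g)$, which has dimension $O(n)$. Each $Q_r$ has the required form with $\|H_r\|\le C$, and
\[
\|b_r\|_2\le C\|\W\beta^0\|_2=o(\sqrt n).
\]
The map $g\mapsto\kappa\W\gamma$ has norm $O(\tau/\eta)=o(1)$. Also, $\|\mathcal C^{1/2}-\diag(I,R^{1/2})\|\to0$, and $I-\Pi$ has rank $o(n)$. Up to $o(\sqrt n)$ in Frobenius norm, the $H_r$ are therefore the matrices of
\[
\sum_tu_t^2,\qquad\sum_tu_tu_{t+1},\qquad\sum_tv_t^2,\qquad\sum_tv_tu_t,\qquad\sum_tv_tu_{t+1},
\]
for a white noise $u$ and an independent AR(1) series $v$. So the lemma applies under both priors with the same positive definite matrix
\[
V=\diag\Big(2,\ 1,\ \frac{2(1+\rho^2)}{1-\rho^2},\ \begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix}\Big).
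\]
Under each prior, $(L,Q/\sqrt n)$ is within $o(1)$ of the product of the law of $L$ and $\N(EQ/\sqrt n,V)$. The first factors are close by Step 4, and the second factors are close by the comparison of means. This proves the theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor1}}]
The rejection probability of a single-equation test, averaged over either prior, is the same up to $o(1)$. This gives (a). Applying the same fact to the test $1\{\tilde a\ge\delta_n/2\}$ gives (b). An interval containing both $\tilde a$ and $a_{ij}$ has length at least $|\tilde a-a_{ij}|$, so (c) follows from (b).
\end{proof}

\subsection{Proofs of the results in Section 3.2}

By \eqref{class}, $M^{-1}I\preceq\Sigma\preceq M^3I$. The covariance matrix of the stacked vectors $(\mathbf y_{t-1},e_{it})$, $t\le n$, also has operator norm at most $C$, because the moving average coefficients have summable norms.

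For a deterministic set $I$ of size $N$, write $\hat\Sigma_I=\X_I^\T\X_I/N$. Fix a deterministic vector $\psi$ and an integer $k\ge1$ with $k\log p\le N$. By \eqref{HW}, a union bound and a net of the $k$-sparse unit vectors, the following bounds hold with probability at least $1-Cp^{-2}$:
\begin{gather}
\|(\hat\Sigma_I-\Sigma)\psi\|_\infty\le C\|\psi\|_2\sqrt{\log p/N},\qquad \|\X^\T\varepsilon_i\|_\infty\le C\sqrt{n\log p},\label{dev}\\
\sup_{\|b\|_0\le k,\ \|b\|_2=1}|b^\T(\hat\Sigma_I-\Sigma)b|\le C\sqrt{k\log p/N}.\label{sparse}
\end{gather}
These are the usual deviation bounds of Basu and Michailidis (2015).

We also use the standard Lasso bound (Bickel et al., 2009, Lemma 4.1 and the proof of Theorem 7.2). Suppose that the sparse eigenvalues of $\X^\T\X/n$ of order $Cs$ lie in $[1/(2M),2M^3]$, for $C$ large enough, and that $\lambda\ge2\|\X^\T\varepsilon_i\|_\infty/n$. Then
\begin{equation}\label{lasso}
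\|\hat a_i^{\rm Lasso}-a_i\|_1\le Cs\lambda,\qquad\|\X(\hat a_i^{\rm Lasso}-a_i)\|_2^2/n\le Cs\lambda^2 .
\end{equation}
Under Assumption \ref{as2}, \eqref{lasso} holds with probability tending to one. Consequently $\hat\sigma_i/\sigma_i\to1$ in probability, where $\sigma_i^2=Ee_{it}^2$.

When the precision matrix is not sparse, we compare the nodewise Lasso with its population version, an idea used for independent data by van de Geer (2019). Let $\psi$ minimize $b^\T\Sigma b+2\lambda_j\|b_{-j}\|_1$ subject to $b_j=1$. Let $\hat\psi_I$ solve the same problem with $\hat\Sigma_I$ in place of $\Sigma$, so that $(\hat Z_j)_I=\X_I\hat\psi_I$. Comparison with $b=\iota_j$ gives
\begin{equation}\label{psi}
M^{-1}\le\psi^\T\Sigma\psi\le M^3,\qquad\|\psi\|_2\le M^2 .
\end{equation}

\begin{lemma}\label{node}
If $\lambda_j\le1$ and $\log p/(N\lambda_j^2)\to0$, then with probability at least $1-Cp^{-2}$,
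\[
\|\hat\psi_I-\psi\|_1\le C\lambda_j^{-2}\sqrt{\log p/N},\qquad\|\X_I(\hat\psi_I-\psi)\|_2^2\le C\lambda_j^{-2}\log p .
\]
\end{lemma}

\begin{proof}
Put $k=\lceil5M^6/\lambda_j^2\rceil$. By \eqref{sparse}, we may assume that the $2k$-sparse eigenvalues of $\hat\Sigma_I$ lie in $[1/(2M),2M^3]$. Then $\hat\psi_I^\T\hat\Sigma_I\hat\psi_I\le2M^3$, by comparison with $\iota_j$.

The optimality conditions give $|(\hat\Sigma_I\hat\psi_I)_l|=\lambda_j$ at every non-zero coordinate $l\ne j$ of $\hat\psi_I$. If there were $k$ such coordinates, Cauchy--Schwarz would give
\[
k\lambda_j^2\le2M^3\,\hat\psi_I^\T\hat\Sigma_I\hat\psi_I\le4M^6,
\]
which is false. Likewise, $\lambda_j^2\|\psi_{-j}\|_0\le\|\Sigma\psi\|_2^2\le M^6$. Hence $b=\hat\psi_I-\psi$ is $2k$-sparse, and $b_j=0$.

By monotonicity of the subgradient of the $\ell_1$ norm, $b^\T(\hat\Sigma_I\hat\psi_I-\Sigma\psi)\le0$. Together with \eqref{dev}, this gives
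\[
\frac{\|b\|_2^2}{2M}\le b^\T\hat\Sigma_Ib\le\|b\|_1\|(\hat\Sigma_I-\Sigma)\psi\|_\infty\le C\|b\|_2\sqrt{k\log p/N}.
\]
Both claims follow, since $\|b\|_1\le\sqrt{2k}\,\|b\|_2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
In cases (b) and (c), let $\psi$ be as above. In case (a), let $\psi$ be the $j$th column of $\Sigma^{-1}$, rescaled so that $\psi_j=1$. This vector also satisfies \eqref{psi}. Put $Z=\X\psi$. Then
\begin{equation}\label{decomp}
\hat\sigma_i\|\hat Z_j\|_2\,T_{ij}=Z^\T\varepsilon_i+(\hat Z_j-Z)^\T\varepsilon_i-\hat Z_j^\T\X_{-j}(\hat a_i^{\rm Lasso}-a_i)_{-j}.
\end{equation}
Step 1 treats the first and third terms. Steps 2 and 3 treat the second term for $m=1$ and $m>1$, respectively. The bounds hold with probability tending to one.

\medskip\textit{Step} 1. In case (a), the Lasso bound applies to the nodewise regression, because $(\Sigma\psi)_{-j}=0$ and \eqref{dev} holds. It gives
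\[
\|\hat\psi-\psi\|_1\le Cq\lambda,\qquad \|\hat Z_j-Z\|_2^2\le Cq\log p=o(n).
\]
In cases (b) and (c), Lemma \ref{node} and a union bound over the $m$ classes give
\[
\|\hat Z_j-Z\|_2^2\le Cm\lambda_j^{-2}\log p=o(n).
\]
In all cases, $\|Z\|_2^2/n$ and $\|\hat Z_j\|_2^2/n$ equal $\psi^\T\Sigma\psi+o_p(1)$.

The terms $Z_te_{it}$ are martingale differences with bounded fourth moments and total conditional variance $\sigma_i^2\|Z\|_2^2$. By the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1),
\[
Z^\T\varepsilon_i/(\hat\sigma_i\|\hat Z_j\|_2)\overset d\to\N(0,1).
\]
Summing the nodewise optimality conditions over the classes gives $\|\X_{-j}^\T\hat Z_j\|_\infty\le n\lambda_j$ and $\hat Z_j^\T X_j\ge\|\hat Z_j\|_2^2$. The second inequality proves the bound on $s.e._{ij}$. By the first inequality and \eqref{lasso}, the third term of \eqref{decomp} is at most $Cn\lambda_js\lambda\le Cn\Delta_n$ in absolute value.

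\medskip\textit{Step} 2. If $m=1$, the second term is at most $\|\hat\psi-\psi\|_1\|\X^\T\varepsilon_i\|_\infty$ in absolute value. This is at most $Cq\log p$ in case (a) and $C\lambda_j^{-2}\log p$ in case (b). Both bounds are at most $Cn\Delta_n$, which proves (a) and (b).

\medskip\textit{Step} 3. For (c) we use a blocking argument, in the spirit of Yu (1994). By \eqref{class}, some $k\le\lceil2M\rceil$ has $\|A^k\|\le1/2$. Hence $\|A^{m-1}\|\le Ce^{-cm}$. Fix a class $I$, and for $t\in I$ put
\[
\zeta_t=\mathbf y_{t+m-1}-A^m\mathbf y_{t-1}=\sum_{r=0}^{m-1}A^{m-1-r}\mathbf e_{t+r}.
\]
The matrix $\X_I$ is a function of its first row and the $\zeta_t$. The pairs $(\zeta_t,e_{it})$, $t\in I$, are independent of each other and of that row. Since $\Cov(\zeta_t)\succeq I/M$ and $\Cov(\zeta_t,e_{it})=A^{m-1}\Sigma_{\mathbf e}\iota_i$, the multiple correlation within each pair is at most $Ce^{-cm}$. The mutual information between $\X_I$ and $(\varepsilon_i)_I$ is thus at most $Cne^{-2cm}$. By Pinsker's inequality, their joint law is within $C\sqrt n\,e^{-cm}$ of the product of the marginals.

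The vector $(\hat Z_j-Z)_I$ is a function of $\X_I$. Under the product law, its inner product with $(\varepsilon_i)_I$ is conditionally centred Gaussian. Under the true law, therefore,
\[
|(\hat Z_j-Z)_I^\T(\varepsilon_i)_I|\le2\sigma_i\sqrt{\log m}\,\|(\hat Z_j-Z)_I\|_2,
\]
except with probability $2m^{-2}+C\sqrt n\,e^{-cm}=o(1/m)$. Summing over the classes and using Lemma \ref{node}, we get
\[
|(\hat Z_j-Z)^\T\varepsilon_i|\le Cm\sqrt{\log m}\,\sqrt{\log p}/\lambda_j=o(\sqrt n).
\]
This term can be absorbed into $\xi_n$, which proves (c).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
We have $\sqrt n\lambda_j\to\infty$ and $n^{1/4}\lambda_j\to0$. So we can let $K/\sqrt n\to\infty$ slowly enough that
\[
K/n=o(\lambda_j),\qquad\lambda_jK^{3/2}=o(\sqrt n).
\]
It follows that $K=o(n^{2/3})$ and $\lambda_j^2K\to0$. Take \eqref{model} with $\tau=0$, $\phi=\rho$, $\beta=0$ and $\gamma=\rho K^{-1/2}\mathbf 1$, where $\mathbf 1$ is the vector of ones. This model lies in $\mathcal P(2,p)$. Its first row $a_1$ is zero, $X_1=D_0u$, $Y_1=\varepsilon_1=D_1u$, and $E_1=E_2=0$ in \eqref{cov}. By \eqref{dev}, $\hat a_1^{\rm Lasso}=0$ with probability tending to one. We condition on $\W\in\mathcal E$.

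For the nodewise Lasso of $X_2$, consider the candidate whose coefficients on $\W_0$ are
\[
\tilde\gamma=\gamma+S^{-1}(\W_0^\T D_0v/n-\lambda_j\mathbf 1),
\]
and whose other coefficients are zero. Its residual is
\[
\tilde Z=\Pi D_0v+\lambda_j\W_0S^{-1}\mathbf 1 .
\]
It satisfies $\|\tilde Z\|_2^2/n\to1$ in probability. For $h=0,1$, the variable $\tilde Z^\T D_hu$ has variance $O(n+n\lambda_j^2K)=O(n)$. Its mean is $\phi\tr(\Pi D_0FD_h^\T)$, and $\tr(D_0FD_h^\T)=0$. By \eqref{trace},
\begin{equation}\label{bias}
\tilde Z^\T D_hu=-\phi\rho^h\chi K\{1+o_p(1)\}.
\end{equation}

We verify the optimality conditions for the three groups of columns.

For the columns of $\W_0$, we have $\W_0^\T\tilde Z/n=\lambda_j\mathbf 1$. The entries of $S^{-1}\W_0^\T D_0v/n$ are centred Gaussian with variance $O(1/n)$, and $\|S^{-1}\mathbf 1\|_\infty\le1+C\eta\sqrt K\le CK/\sqrt n$. Hence
\[
\|\tilde\gamma-\gamma\|_\infty=O_p\big(\sqrt{\log n/n}+\lambda_jK/\sqrt n\big)=o_p(K^{-1/2}),
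\]
and all entries of $\tilde\gamma$ are positive with probability tending to one.

For the first column, \eqref{bias} with $h=0$ gives $|X_1^\T\tilde Z|/n=o_p(\lambda_j)$.

The white noise columns are independent of $\tilde Z$. With probability tending to one, their inner products with $\tilde Z$ are all at most $2\sqrt{\log p}\,\|\tilde Z\|_2\le n\lambda_j$ in absolute value.

The candidate is therefore a solution with probability tending to one. Lasso residuals are unique, so in that case $\hat Z_2=\tilde Z$. Using \eqref{bias} with $h=1$, we conclude that
\[
T_{12}=-\phi\rho\chi\,\frac K{\sqrt n}\{1+o_p(1)\}\to-\infty
\]
in probability.
\end{proof}

\end{document}
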